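\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Conformal Matings for Non-Singular Schwarz Reflections}
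\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every Schwarz reflection of a non-singular quadrature domain as a conformal mating of an anti-rational map with an escaping system, and we prove that two factors glued together have a unique mating. This removes the hypotheses of hyperbolicity, connectedness and fullness from a theorem of Lazebnik. When the filled Julia set is connected, or when it is full, we identify factors which can be prescribed freely. In the first case they are an anti-rational map and a point of an explicit cell. In the second they are an arbitrary escaping system on a planar domain and finitely many anti-polynomials. An example shows that the second description fails without fullness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview.} This paper concerns the following maps.

\begin{definition}
Let $\Omega\subset\Chat$ be a domain whose complement $Q$ is a non-empty finite union of disjoint closed Jordan discs with non-singular real-analytic boundaries. We call $\Omega$ a \emph{non-singular quadrature domain} if there is a continuous map $\sigma:\overline\Omega\to\Chat$ which is anti-holomorphic in $\Omega$ and fixes every point of $\partial\Omega$. The map $\sigma$ is its \emph{Schwarz reflection}.
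\end{definition}

The identity and $\sigma$ fit together to a meromorphic function on the Schottky double of $\Omega$. Its degree $d$ is called the degree of $\sigma$. Thus points of $\interior Q$ have $d$ preimages under $\sigma$, and points of $\Omega$ have $d-1$. We assume $d\geq3$ and write $\Sd$ for the set of all such $\sigma$. The points whose orbits reach $Q$ form the \emph{tiling set} $T(\sigma)$, and the others form the \emph{filled Julia set} $K(\sigma)$.

Beginning with \cite{LLMM23}, many Schwarz reflections with singular boundary have been recognized as matings of anti-polynomials with reflection groups; see \cite{LMMN25}, \cite{LLM24}. The non-singular case was taken up by Lazebnik \cite{Laz26} under three hypotheses:
\begin{enumerate}
\item[(i)] $\sigma$ is hyperbolic,
\item[(ii)] $K(\sigma)$ is connected,
\item[(iii)] $K(\sigma)$ is full, that is, $T(\sigma)$ is connected.
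\end{enumerate}
The last of these forces $\Omega$ to be simply connected. Theorems A and B of \cite{Laz26} identify such maps with the matings of hyperbolic anti-polynomials and \emph{annular Schwarz reflections}. The next example suggests that $\Sd$ contains much more varied dynamics.

\begin{example}\label{ex}
Let $R$ be any anti-rational map of degree $d-1$ with an attracting fixed point at $0$. For small $\varepsilon>0$ put
\[ w^*:=\varepsilon^2/\overline w,\qquad r(w):=w+R(w^*). \]
On a neighborhood of $\{|w|\geq\varepsilon\}$ the map $w\mapsto R(w^*)$ has Lipschitz constant less than $1$, so the rational map $r$ is univalent there. Hence $r(\{|w|>\varepsilon\})$ is a non-singular quadrature domain, with Schwarz reflection
\[ \sigma_\varepsilon(r(w))=w^*+R(w). \]
As $\varepsilon\to0$ we have $\sigma_\varepsilon\to R$ locally uniformly on $\Chat\setminus\{0\}$.
\end{example}

We are led to ask:

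\vspace{2mm}
\noindent\emph{Which of the hypotheses} (i)--(iii) \emph{does a mating description need, and when can the factors be chosen freely?}
\vspace{2mm}

We show that none of them is needed for the description itself (Theorems \ref{A} and \ref{B}). Either one of (ii) and (iii) suffices for a free choice of factors (Theorems \ref{C} and \ref{D}). If both fail, then wandering components of $K(\sigma)$ carry additional invariants (Theorem \ref{E}).

\subsection{Definitions and Notation.} Quasiconformal maps preserve orientation. On a disconnected surface their dilatation is bounded uniformly over the components. We write $\T=\partial\D$.

\begin{definition}
A \emph{marked anti-rational map} is an anti-rational map $R$ together with a non-empty set of attracting or superattracting fixed points. We denote by $T(R)$ the union of their basins, and put $K(R):=\Chat\setminus T(R)$.

Let each of $F$, $G$ be a marked anti-rational map or a Schwarz reflection. A \emph{hybrid conjugacy} from $F$ to $G$ is a quasiconformal map $\phi:\Chat\to\Chat$ such that $\phi(K(F))=K(G)$, $\phi\circ F=G\circ\phi$ near $K(F)$, and $\dbar\phi=0$ a.e.\ on $K(F)$.
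\end{definition}

\begin{definition}
An \emph{escaping system} consists of a Riemann surface $X$, possibly disconnected, a finite union $Q\subset X$ of disjoint closed discs with analytic boundaries, and a proper continuous map $\tau:X\setminus\interior Q\to X$. We require that $\tau$ is anti-holomorphic in $X\setminus Q$ with finitely many critical points, that it fixes every point of $\partial Q$, and that every orbit reaches $Q$. Conjugacies between escaping systems must match the sets $Q$.
\end{definition}

\begin{definition}\label{matingdef}
A \emph{gluing} of $\tau$ to $R$ is a quasiconformal homeomorphism $\theta:X\to T(R)$ such that $\theta\circ\tau=R\circ\theta$ outside a compact subset of $X$. We call $\sigma\in\Sd$ a \emph{conformal mating} of $R$ and $\tau$ along $\theta$ if there are
\begin{enumerate}
\item a hybrid conjugacy $\phi$ from $R$ to $\sigma$, and
\item a conformal conjugacy $\iota:X\to T(\sigma)$ from $\tau$ to $\sigma$,
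\end{enumerate}
such that the map equal to $\phi$ on $K(R)$ and to $\iota\circ\theta^{-1}$ on $T(R)$ is continuous.
\end{definition}

\begin{rem}\label{necessary}
Whenever maps as in (1) and (2) exist, $\theta=\phi^{-1}\circ\iota$ is a gluing and $\sigma$ is a mating along it. So the existence of a gluing is necessary for two factors to occur in the same Schwarz reflection.
\end{rem}

The next two definitions are used when $K(\sigma)$ is connected.

\begin{definition}[\cite{Laz26}]\label{annular}
Let $A_s:=\{s<|z|<1\}$ with $0<s<1$, and let $k\geq2$. Let $f:A_s\to\D$ be proper and holomorphic, of degree $1$ on $\T$ and $k$ on $s\T$, and univalent near $\overline{A_{\sqrt s}}$. The formula $\sigma_f(f(z)):=f(s/\overline z)$, for $z\in\overline{A_{\sqrt s}}$, defines an \emph{annular Schwarz reflection}. It covers $\T$ with degree $k$.
\end{definition}

We shall see that the univalence condition is automatic.

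\begin{definition}
A marked anti-rational map $R$ is \emph{centered} if the components $U$ of $T(R)$ have Riemann maps $\beta_U:\D\to U$ with
\[ R(\beta_U(z))=\beta_{R(U)}(\overline z^{\,k_U}). \]
We fix such maps. A \emph{disc model} for $R$ is a family of maps $\tau_U$ between copies $\D_U$ of $\D$, each sending $1$ to $1$, of the following kind. If $R(U)=U$, then $\tau_U$ is an annular Schwarz reflection on $\D_U$ of degree $k_U$ on $\T$. Otherwise $\tau_U:\D_U\to\D_{R(U)}$ is an anti-Blaschke product of degree $k_U$. A gluing $\theta$ of a disc model to $R$ is \emph{standard} if, for each $U$, it maps $\D_U$ onto $U$ and the boundary extension of $\beta_U^{-1}\circ\theta$ fixes $1$.
\end{definition}

When $K(\sigma)$ is full, we use the following instead.

\begin{notation}\label{scheme}
Let $\tau$ be an escaping system on a domain $X\subset\Chat$, which may be infinitely connected. Its degree is the number of preimages of a point of $\interior Q$. The map $\tau$ acts on the ends of $X$. Each end $e$ has a local degree $k_e$, and only finitely many ends are \emph{critical}, meaning that $k_e>1$ (see Construction \ref{puzzle}).

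Consider the critical ends whose forward orbit contains a periodic critical end, and let $E$ be the finite set formed by these ends and their forward orbits. We denote by $\mathcal C(\tau)$ the set of families $p=(p_e)_{e\in E}$ of anti-polynomials $p_e(z)=\overline z^{\,k_e}+O(|z|^{k_e-2})$ for which all critical orbits of the map
\[ E\times\C\to E\times\C,\qquad (e,z)\mapsto(\tau e,p_e(z)) \]
are bounded. If $E=\emptyset$, then $\mathcal C(\tau)$ is a single point.
\end{notation}

\subsection{Statement of Main Results}

\begin{thmx}\label{A}
Every $\sigma\in\Sd$ is a conformal mating of an escaping system $\tau$ and a marked anti-rational map $R$ of degree $d-1$, with one marked point for each component of $Q$. The factor $\tau$ is unique up to conformal conjugacy, and $R$ is unique up to hybrid conjugacy.
\end{thmx}

\begin{thmx}\label{B}
Let $R$ be any marked anti-rational map of degree $d-1$. For each escaping system $\tau$ and each gluing $\theta$ of $\tau$ to $R$, there is a conformal mating $\sigma\in\Sd$ of $R$ and $\tau$ along $\theta$. It is unique up to M\"obius conjugacy. Moreover, every $R$ admits such a pair $(\tau,\theta)$.
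\end{thmx}

For connected filled Julia sets both factors have normal forms, and only their degrees have to match.

\begin{thmx}\label{C}
\leavevmode
\begin{enumerate}
\item Every disc model for a centered map $R$ is an escaping system and has a standard gluing. All its standard gluings give the same mating.
\item Every $\sigma\in\Sd$ with $K(\sigma)$ connected is such a mating. The centered map is unique up to M\"obius conjugacy, and the disc model is unique up to conformal conjugacy.
\item Suppose that $R$ has $n$ marked points, and $c$ critical points in $T(R)$ counted with multiplicity. Up to automorphisms of the discs $\D_U$ fixing $1$, its disc models are parametrized by an explicit convex cell of dimension $n+2c$.
\end{enumerate}
\end{thmx}

The centered maps with $T(R)$ connected are, up to conjugacy, the anti-polynomials with connected Julia set. Restricting further to hyperbolic ones recovers Theorems A and B of \cite{Laz26}.

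For full filled Julia sets the escaping factor is subject to no condition besides planarity.

\begin{thmx}\label{D}
Let $\tau$ be any escaping system of degree $d\geq3$ on a domain $X\subset\Chat$. Consider the pairs $(\sigma,\iota)$, where $\sigma\in\Sd$ and $\iota:X\to T(\sigma)$ is a conformal conjugacy, up to M\"obius changes of the coordinate of $\sigma$. These pairs are in bijection with $\mathcal C(\tau)$. If $(\sigma,\iota)$ corresponds to $p$, then $\sigma$ is hybrid conjugate to $p$ near the components of $K(\sigma)$ indexed by $E$.

In particular, if no critical end is periodic, then $\tau$ is the escaping factor of exactly one Schwarz reflection up to M\"obius conjugacy.
\end{thmx}

Fullness cannot be omitted here.

\begin{thmx}\label{E}
There are infinitely many maps $\sigma\in\mathcal S_{38}$, no two of them M\"obius conjugate, which have the same escaping factor and for which no eventually periodic component of $K(\sigma)$ contains a critical point.
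\end{thmx}

Several ingredients come from earlier work. Removing (i) alone amounts to the Douady--Hubbard mating of a hybrid class with an external map \cite{DH85}; compare the product structures in \cite{LLM24}. The surgery behind Theorem \ref{A} is due to Lee and Makarov \cite{LM16}. Centered maps and Blaschke models are used as in McMullen \cite{McM88} and Milnor \cite{Mil12}, and our treatment of annular reflections starts from an identity of Wang and Yin \cite{WY17}.

Theorem \ref{D} takes most of the work. The analogous problem for polynomial basins of infinity was studied in \cite{BH92} and \cite{DP11}. The closest result is that of Inou and Wang \cite{IW}, who show that a polynomial is determined by its dynamics on the basin of infinity and the hybrid classes of its periodic components. We do not use their result. Our uniqueness proof rests on the rigidity theorem for box mappings \cite{KS09}, \cite{CDKS22}. We do not treat boundaries with cusps or double points.

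Section \ref{plane} collects preliminaries. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{decomp}, \ref{weld} and \ref{conn}. Sections \ref{exist} and \ref{unique} prove Theorem \ref{D}, and Section \ref{wander} proves Theorem \ref{E}.

\section{The dynamical plane of $\sigma$}\label{plane}

\begin{notation}\label{collar}
Consider a Schwarz reflection or an escaping system, and let $Q_i$ be a component of $Q$. Near $\partial Q_i$ the map is the local reflection in this curve. We may therefore choose disjoint smooth closed discs $Q_i^+$ such that $Q_i\subset\interior Q_i^+$ and $Q_i^+\setminus Q_i$ is mapped into $\interior Q_i$. Orbits which reach $Q$ are finite, so we may also assume that $\partial Q_i^+$ meets no critical orbit.
\end{notation}

\begin{prop}\label{basic}
For $\sigma\in\Sd$, the set $K(\sigma)$ is non-empty and compact, and $\sigma|_{T(\sigma)}$ is an escaping system. In any escaping system, an invariant component of $X$ contains exactly one $Q_i$, and the other components contain none.
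\end{prop}

\begin{proof}
An orbit reaches $Q_i$ if and only if it reaches $\interior Q_i^+$. Hence the points whose orbits reach the different $Q_i$ form disjoint open sets. So $T(\sigma)$ is open, and no component of $X$ contains two of the discs. A component containing $Q_i$ is invariant because $\partial Q_i$ is fixed. An invariant component meets $Q$ because all its orbits do.

The restriction $\sigma|_{T(\sigma)}$ is proper by complete invariance. Finally, $K(\sigma)$ is the intersection of the non-empty sets $\sigma^{-m}(\Omega)$, each compactly contained in the preceding one.
\end{proof}

We use three standard facts about quasiconformal maps.

\begin{lem}\label{qc}
\leavevmode
\begin{enumerate}
\item Let $g$ be an orientation-reversing quasiregular map from an open subset of $\Chat$ to $\Chat$, and let $\mu_0$ be a bounded conformal structure on $\Chat$. Suppose $g^*\mu_0=\mu_0$ outside a measurable set $Z$ which each orbit meets at most once. Then $g$ preserves a bounded conformal structure which equals $\mu_0$ at all points whose orbits avoid $Z$.
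\item Let $\phi$, $M$ be homeomorphisms of $\Chat$ which agree on a compact set $K$. Suppose $\phi$ is quasiconformal with $\dbar\phi=0$ a.e.\ on $K$, and $M$ is conformal off $K$. Then $M$ is M\"obius.
\item Let $K$ be a non-degenerate continuum. Let $\alpha$ be a quasiconformal self-map of $\Chat\setminus K$ which preserves each component and fixes all its prime ends. Then $\alpha$ extends by the identity on $K$ to a homeomorphism of $\Chat$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use $(g^{m+1})^*\mu_0$ on $g^{-m}(Z)$; see \cite{BF14}. Statement (2) follows from Rickman's lemma \cite[Chapter I, Lemma 2]{DH85}. In (3), the map $\alpha$ moves points by a hyperbolic distance bounded in terms of its dilatation. So the spherical distance from $z$ to $\alpha(z)$ tends to $0$ as $z\to K$.
\end{proof}

In the situation of (1), we call a map integrating the invariant structure a \emph{straightening map}. It conjugates $g$ to an anti-holomorphic map.

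\section{Decomposing $\sigma$ into $R$, $\tau$}\label{decomp}

Following \cite[Section 4]{LM16}, we replace each $Q_i$ by an attracting fixed point.

\begin{construction}\label{LM}
Let $N_i$ be the component of $Q_i\cup\sigma^{-1}(Q_i^+)$ containing $Q_i$. The $N_i$ are disjoint compact planar surfaces in $T(\sigma)$, with $Q_i^+\subset\interior N_i$. Each boundary curve of $N_i$ covers $\partial Q_i^+$ under $\sigma$.

Take an anti-rational map $h$ with one pole for each boundary curve of $N_i$, of order equal to the degree of $\sigma$ on that curve. For large $L$, the surface $N':=\{|h|\leq L\}$ is diffeomorphic to $N_i$. Identify $\{|w|\leq L\}$ conformally with $Q_i^+$. The boundary degrees match, so there is an orientation-preserving diffeomorphism $\alpha:N_i\to N'$ with $h\circ\alpha=\sigma$ on $\partial N_i$. After an isotopy relative to the boundary, we may assume that $\alpha$ is conformal on $Q_i^+$.

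Let $g:=h\circ\alpha$ on $N_i$, for each $i$, and let $g:=\sigma$ elsewhere.
\end{construction}

\begin{proof}[Proof of Theorem \ref{A}]
The map $g:\Chat\to\Chat$ is quasiregular. It is anti-holomorphic outside the closure of $Z:=\bigcup(N_i\setminus Q_i^+)$, and $g(N_i)=Q_i^+$. Lemma \ref{qc}(1) gives a straightening map $\chi$ with $\dbar\chi=0$ a.e.\ on $K(\sigma)$. Put $R:=\chi\circ g\circ\chi^{-1}$. Counting preimages of a point of $K(\sigma)$ shows that $\deg R=d-1$.

Since $g(Q_i^+)\subset\interior Q_i^+$, the disc $\chi(Q_i^+)$ is attracted to an attracting fixed point of $R$. Mark these points. The orbits of $g$ which enter $\bigcup N_i$ are exactly those starting in $T(\sigma)$, so $T(R)=\chi(T(\sigma))$. Thus $\chi^{-1}$ is a hybrid conjugacy from $R$ to $\sigma$. By Remark \ref{necessary}, $\sigma$ is a mating of $R$ and $\sigma|_{T(\sigma)}$. Both uniqueness statements follow by composing conjugacies.
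\end{proof}

\section{Welding $R$, $\tau$}\label{weld}

\begin{construction}\label{reglue}
Let $\theta$ be a gluing of $\tau$ to $R$. Define $g$ on $\Chat\setminus\theta(\interior Q)$ by
\[ g:=R \text{ on } K(R),\qquad g:=\theta\circ\tau\circ\theta^{-1}\text{ elsewhere.} \]
Then $g=R$ near $K(R)$, so $g$ is quasiregular. It preserves the bounded conformal structure which is standard on $K(R)$ and is transported from $X$ by $\theta$ on $T(R)$. Let $\phi$ integrate this structure, and put
\[ G:=\phi\circ g\circ\phi^{-1},\qquad \iota:=\phi\circ\theta. \]
Then $G$ is anti-holomorphic and $\iota$ is conformal. The construction applies equally to an anti-holomorphic map $\tau:X\to X$, with $Q=\emptyset$. In that case $G$ is anti-rational.
\end{construction}

\begin{prop}\label{open}
Every marked anti-rational map $R$ of degree $d-1$ is hybrid conjugate to a map in $\Sd$.
\end{prop}

\begin{proof}
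We modify $R$ in disjoint neighborhoods of the marked points. Place one of them at $0$, and choose $\eta>0$ and $\lambda<1$ so that $R$ is $\lambda$-Lipschitz on $\{|z|\leq\eta\}$. Take $r$ and $\sigma_\varepsilon$ from Example \ref{ex}, and let $Q_\varepsilon$ be the complement of the quadrature domain.

Suppose $\sigma_\varepsilon(r(w))=r(v)$ with $\varepsilon<|w|\leq\eta$ and $|v|>\varepsilon$. Then $v-w^*=R(w)-R(v^*)$, and so
\[ \frac{|v\overline w-\varepsilon^2|}{|w|}=|v-w^*|\leq\lambda|w-v^*|=\lambda\,\frac{|v\overline w-\varepsilon^2|}{|v|}. \]
Hence $|v|\leq\lambda|w|$. It follows that the orbit of $r(w)$ reaches $Q_\varepsilon$.

Choose an annulus $Z=\{\eta_1\leq|z|\leq\eta_2\}$ without critical points of $R$, where $\lambda\eta_2<\eta_1<\eta_2<\eta$. Let $g$ equal $\sigma_\varepsilon$ in the disc enclosed by $Z$ and $R$ in the exterior of $Z$, and interpolate on $Z$ with a fixed smooth cut-off. Since $\sigma_\varepsilon\to R$ in $C^1(Z)$, the map $g$ is quasiregular for small $\varepsilon$. Moreover $|g(z)|\leq\lambda|z|+2\varepsilon<\eta_1$ for $|z|\leq\eta_2$, wherever $g$ is defined.

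Do this at each marked point. Each orbit meets the annuli at most once, and each orbit starting in $T(R)$ reaches one of the discs $Q_\varepsilon$. The straightening map of Lemma \ref{qc}(1) is conformal near these discs. It therefore conjugates $g$ to a Schwarz reflection $\sigma$, and it is a hybrid conjugacy from $R$ to $\sigma$. Points of $K(\sigma)$ have $d-1$ preimages, so $\sigma\in\Sd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map $\sigma:=G$ of Construction \ref{reglue} fixes the analytic curves $\iota(\partial Q)$ pointwise, so it is a Schwarz reflection. We have $T(\sigma)=\iota(X)$ and $K(\sigma)=\phi(K(R))$. Points of $K(\sigma)$ have $d-1$ preimages. Hence $\sigma\in\Sd$ is a mating along $\theta$.

Let $\tilde\sigma$ be another one, with conjugacies $\tilde\phi$, $\tilde\iota$. Put $M:=\tilde\phi\circ\phi^{-1}$ on $K(\sigma)$ and $M:=\tilde\iota\circ\iota^{-1}$ on $T(\sigma)$. By the continuity condition in Definition \ref{matingdef}, $M$ is a homeomorphism. It conjugates $\sigma$ to $\tilde\sigma$, and it is M\"obius by Lemma \ref{qc}(2). The last assertion follows from Proposition \ref{open} and Remark \ref{necessary}.
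\end{proof}

\section{Connected filled Julia sets}\label{conn}

\begin{prop}\label{auto}
Let $k\geq2$, and let $f:A_s\to\D$ be proper and holomorphic, of degree $1$ on $\T$ and $k$ on $s\T$. Then $f$ is univalent near $\overline{A_{\sqrt s}}$. If $z,z'\in A_{\sqrt s}$ and $\sigma_f(f(z))=f(z')$, then $|z'|<|z|$. Consequently $\sigma_f$ is an escaping system on $\D$, with $Q=\D\setminus f(A_{\sqrt s})$.
\end{prop}

\begin{proof}
Let $\zeta_0,\dots,\zeta_k$ be the preimages of $w\in\D$, listed with multiplicity. The function $w\mapsto\sum\log|\zeta_j|$ is harmonic with constant boundary value $k\log s$. This gives the identity $|\zeta_0\cdots\zeta_k|=s^k$ of \cite[Theorem 1.3]{WY17}. Since $k\geq2$ and each $|\zeta_j|>s$, we obtain
\begin{equation}\label{pair} |\zeta_i\zeta_j|<s\qquad(i\neq j). \end{equation}
So at most one $\zeta_j$ has modulus at least $\sqrt s$. Also $f$ extends across $\T$ by reflection, and it is injective on $\T$ with non-zero derivative. Thus $f$ is injective and locally injective on the compact set $\overline{A_{\sqrt s}}$, hence univalent near it.

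Applying \eqref{pair} to $z'$ and $s/\overline z$ gives $|z'|<|z|$. An orbit which never reached $Q$ would therefore stay in a compact subset of $\D\setminus\interior Q^+$. Its closure would be a compact invariant set, and the inequality would fail at a point of that set minimizing $|f^{-1}|$.
\end{proof}

To parametrize these maps we use the classical kernel
\[ S_s(z):=\frac{1+z}{1-z}+2\sum_{m\geq1}\frac{s^{2m}}{1-s^{2m}}(z^m-z^{-m}). \]
Its real part is $0$ on $\T\setminus\{1\}$ and $1$ on $s\T$.

\begin{prop}\label{cell}
Consider the annular Schwarz reflections which fix $1$ and have degree $k$ on $\T$, up to conjugation by automorphisms of $\D$ fixing $1$. Each class is represented exactly once by a map $\sigma_f$ with
\begin{equation}\label{formula} \frac{1+f(z)}{1-f(z)}=S_s(z)+\sum_{j=1}^k m_jS_s\!\left(\frac{se^{it_j}}{z}\right)-1, \end{equation}
where $0<s<1$, $0=t_1<\dots<t_k<2\pi$, $m_j>0$ and $\sum m_j=1$. All such parameters occur.
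\end{prop}

\begin{proof}
Rotating $A_s$ does not change $\sigma_f$, so assume $f(1)=1$. Then $\sigma_f(1)=1$ means $f(s)=1$. The function $F:=(1+f)/(1-f)$ has positive real part, and it has simple poles at $1$ and at $k$ points $se^{it_j}$, with $t_1=0$. For suitable $m_0,\dots,m_k>0$, the difference
\[ F(z)-m_0S_s(z)-\sum_{j\geq1} m_jS_s(se^{it_j}/z) \]
is holomorphic on $\overline{A_s}$. Its real part is $-\sum_{j\geq1}m_j$ on $\T$ and $-m_0$ on $s\T$. A holomorphic function has the same mean on both circles. So these two numbers agree and the difference is constant. A unique map $w\mapsto aw+ib$, with $a>0$ and $b\in\mathbb R$, now brings $F$ to the form \eqref{formula}.

Conversely, the real part of the right side of \eqref{formula} vanishes on the boundary away from the poles, and it is positive inside by the minimum principle. So $f$ is proper with the required degrees, and Proposition \ref{auto} applies.

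Finally, a conjugacy fixing $1$ between two such maps induces a conformal map $A_{\sqrt s}\to A_{\sqrt{s'}}$ fixing $1$. This is the identity, so the parameters agree and the conjugacy is trivial.
\end{proof}

\begin{lem}\label{circle}
Let $R$ be a marked anti-rational map with $K(R)$ connected, and let $k_U$ be its degree on a component $U$ of $T(R)$. Let $\tau_U$ be maps from $\D_U$ to $\D_{R(U)}$ which fix $1$ and have degree $k_U$ on $\T$. For invariant $U$, assume that $\tau_U$ is an annular Schwarz reflection or an anti-Blaschke product with an attracting fixed point in $\D$. For other $U$, assume that it is an anti-Blaschke product. Then there are uniformly quasiconformal maps $\cE_U:\D\to\D$ fixing $1$ such that
\[ \cE_{R(U)}\circ\tau_U=\overline{\cE_U}^{\,k_U} \]
near $\T$, and on all of $\D$ when $k_U=1$.
\end{lem}

\begin{proof}
Let $U$ be invariant, so that $k:=k_U\geq2$. By Proposition \ref{auto} or the Schwarz lemma, there is a smoothly bounded annulus $V$ adjacent to $\T$, with no critical values in its closure, such that $\tau_U^{-1}(V)$ is an annulus whose inner boundary lies in $V$. Map the annulus between the two inner boundaries diffeomorphically onto $\{2^{-k}\leq|z|\leq 1/2\}$, equivariantly on the boundary, and lift repeatedly.

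Every orbit leaves $V$. So this defines a quasiconformal conjugacy to $\overline z^{\,k}$ on all of $V$, which we extend quasiconformally to $\D$. It sends $1$ to a $(k+1)$-st root of unity. Rotations by these roots commute with $\overline z^{\,k}$, so we can arrange that $1$ is fixed.

For the other components we proceed by induction on the preperiod. Near $\T$, let $\cE_U$ be the lift of $\cE_{R(U)}$ fixing $1$. If $k_U=1$, this lift is defined on $\D$ and has the same dilatation. For the finitely many remaining $U$, take any quasiconformal extension from a smaller neighborhood of $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An orientation-preserving homeomorphism of $\T$ which commutes with $\overline z^{\,k}$, $k\geq2$, is a rotation. Indeed, after composition with a commuting rotation it fixes $1$, and then it fixes the dense set of iterated preimages of $1$. Lifts of rotations under power maps are again rotations. We use these facts twice.

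(1) A disc model is an escaping system by Proposition \ref{auto}, and the maps $\beta_U\circ\cE_U$ form a standard gluing. If $\theta$, $\theta'$ are standard gluings, then $\theta'\circ\theta^{-1}$ acts on each circle of prime ends as a rotation fixing $1$. By Lemma \ref{qc}(3), the continuity conditions in Definition \ref{matingdef} for $\theta$ and $\theta'$ are equivalent.

(2) Theorem \ref{A} gives a map $R_0$ which is hybrid conjugate to $\sigma$. The components of $T(R_0)$ are simply connected. Uniformize them so that $R_0$ becomes a family of anti-Blaschke products fixing $1$. The inverses of the maps $\cE_U$ of Lemma \ref{circle} give a gluing of the family $(\overline z^{\,k_U})$ to $R_0$. Construction \ref{reglue}, with $Q=\emptyset$, produces a centered map $R$ hybrid conjugate to $R_0$. Let $\phi$ be a hybrid conjugacy from $R$ to $\sigma$.

Choose Riemann maps $\iota_U:\D_U\to\phi(U)$ such that $\iota_U^{-1}\circ\phi\circ\beta_U$ fixes $1$, and put $\tau_U:=\iota_{R(U)}^{-1}\circ\sigma\circ\iota_U$. By Proposition \ref{basic}, $\tau_U$ is an anti-Blaschke product unless $U$ is invariant. If $U$ is invariant, then the interior of the domain of $\tau_U$ is an annulus. As in \cite{Laz26}, uniformize it by a map $f$ on $A_{\sqrt s}$ preserving $\T$, and extend $f$ to $A_s$ by $f(z):=\tau_U(f(s/\overline z))$. Then $f$ is proper and $\tau_U=\sigma_f$. So $(\tau_U)$ is a disc model, and $\sigma$ is the mating along the standard gluing $(\phi^{-1}\circ\iota_U)$.

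The disc model is unique by Theorem \ref{A}. Now let $\phi$ be a hybrid conjugacy between centered maps $R$, $R'$. The boundary values of $(\beta'_{\phi(U)})^{-1}\circ\phi\circ\beta_U$ are rotations $z\mapsto\omega_Uz$. Define $M(\beta_U(z)):=\beta'_{\phi(U)}(\omega_Uz)$ on $T(R)$, and $M:=\phi$ on $K(R)$. By parts (3) and (2) of Lemma \ref{qc}, $M$ is a M\"obius conjugacy from $R$ to $R'$.

(3) Proposition \ref{cell} fixes the coordinate on each invariant disc and contributes a convex cell of dimension $2k_U-1$. Suppose the coordinate on $\D_{R(U)}$ has been fixed and $U\neq R(U)$. Identify the discs with the right half-plane so that $1$ becomes $\infty$. There is a unique such coordinate on $\D_U$ in which
\[ \overline{\tau_U(w)}=w+\sum_{j=1}^{k_U-1}\frac{m_j}{w-iy_j},\qquad m_j>0,\quad y_1<\dots<y_{k_U-1}. \]
This contributes a convex cell of dimension $2k_U-2$. The total dimension is $n+2\sum(k_U-1)=n+2c$.
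\end{proof}

\section{Full filled Julia sets: existence}\label{exist}

In this Section and the next, $\tau$ is as in Theorem \ref{D}. By Proposition \ref{basic}, $Q$ is a single disc. Doubling $X\setminus\interior Q$ along $\partial Q$ shows that points outside $Q$ have $d-1$ preimages.

\begin{construction}\label{puzzle}
Put $X_0:=Q^+$ and $X_{m+1}:=Q\cup\tau^{-1}(X_m)$. These are compact surfaces with smooth boundary, and $X_m\subset\interior X_{m+1}$. Let $Y_m$ be the component of $X_m$ containing $Q$. Since $X$ is connected, the $Y_m$ exhaust $X$.

After shifting the index, we may assume that $\interior Y_0$ contains $\tau^{-1}(Q)$ and all critical points and critical values. Then
\[ Y_{m+1}=Q\cup\tau^{-1}(Y_m). \]
Indeed, the right side is a union of components of $X_{m+1}$. One of them not containing $Q$ would be mapped onto $Y_m$, and so would meet $\tau^{-1}(Q)\subset Y_{m+1}$, which is impossible.

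The components of $\Chat\setminus Y_m$ are Jordan discs, called \emph{pieces} of depth $m$. The ends of $X$ are the infinite nested sequences of pieces, and $P_e^m$ denotes the piece of depth $m$ around $e$. For a piece $P$ of depth $m+1$ there is a piece $\tau P$ of depth $m$ such that $\tau:P\cap X\to\tau P\cap X$ is an unbranched covering. Denote its degree by $\deg P$. Comparing the Euler characteristics of $\overline P\cap Y_{m+2}$ and its image gives
\[ \deg P-1=\sum(\deg P'-1), \]
where $P'$ runs over the pieces of depth $m+2$ in $P$. Hence $k_e:=\lim_m\deg P_e^m$ exists, and $\deg P-1$ is the sum of $k_e-1$ over the ends in $P$. In particular there are finitely many critical ends.

We shift the index once more, so that no piece of depth $0$ contains two ends which are critical or belong to $E$. For $e\in E$ put $A_e^m:=\overline{P_e^m}\setminus P_e^{m+1}$. The pieces of depth $m+1$ in $A_e^m$ are called \emph{side pieces}. They have degree $1$.
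\end{construction}

The bijection in Theorem \ref{D} depends on the following choice, which is a tubing in the sense of \cite{DH85}.

\begin{construction}\label{tubing}
Each cycle in $E$ contains a critical end. So there are radii $\rho_{e,0}>1$ with $\log\rho_{e,0}=1+k_e^{-1}\log\rho_{\tau e,0}$. The numbers $\rho_{e,m+1}:=(\rho_{\tau e,m})^{1/k_e}$ decrease to $1$. Put $B_e^m:=\{\rho_{e,m+1}\leq|z|\leq\rho_{e,m}\}$.

For $m\geq1$, extend $\tau$ diffeomorphically over the side pieces to a covering $A_e^m\to A_{\tau e}^{m-1}$ of degree $k_e$. Choose orientation-preserving diffeomorphisms $t_e:B_e^0\to A_e^0$ which send the outer circle to $\partial P_e^0$ and satisfy
\[ \tau(t_e(z))=t_{\tau e}(\overline z^{\,k_e}) \]
on the inner circle. By lifting, extend $t_e$ continuously to maps $B_e^m\to A_e^m$ so that this equation holds for all $m\geq1$.

For $p\in\mathcal C(\tau)$, let $K_e(p)$ be the set of $z$ for which $(e,z)$ has bounded orbit. Let $\Phi_e:\C\setminus K_e(p)\to\{|z|>1\}$ be the B\"ottcher maps, so that
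\[ \Phi_e(z)=z+O(1/z),\qquad \Phi_{\tau e}\circ p_e=\overline{\Phi_e}^{\,k_e}. \]
Let $D_e^m$ be the disc bounded by $\{|\Phi_e|=\rho_{e,m}\}$. Put $u_e:=t_e\circ\Phi_e$ on $\overline{D_e^0}\setminus K_e(p)$. The preimages of side pieces under $u_e$ are also called side pieces.
\end{construction}

The maps $p_e:D_e^1\to D_{\tau e}^0$ form a family of (anti-)polynomial-like maps with connected non-escaping sets. A \emph{hybrid conjugacy} between two such families is a family of quasiconformal maps between the closed outer discs which respects the dynamics and has $\dbar=0$ a.e.\ on the non-escaping sets.

\begin{lem}\label{alter}
Change a hybrid conjugacy quasiconformally inside finitely many disjoint smooth closed discs in the interior of the outermost fundamental annuli. Transport the change to all iterated preimages of these discs. The result is again a hybrid conjugacy, and its dilatation is bounded by its dilatation on the outermost annuli.
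\end{lem}

\begin{proof}
The preimages are univalent. Making the change in the first $m$ annuli gives uniformly quasiconformal maps, which converge as $m\to\infty$. The limit agrees with the original map on the non-escaping sets, so their derivatives agree a.e.\ there. Every other orbit reaches an outermost annulus, and the dilatation of a conjugacy is constant along orbits.
\end{proof}

If $\iota$ is univalent on $X$ and $P$ is a piece, we write $P^\iota$ for the disc bounded by $\iota(\partial P)$ which is disjoint from $\iota(Q)$. For a pair $(\sigma,\iota)$ as in Theorem \ref{D}, the maps $\sigma:(P_e^1)^\iota\to(P_{\tau e}^0)^\iota$ form another family of the above kind. Its non-escaping sets are the components of $K(\sigma)$ indexed by $E$.

\begin{definition}
The pair $(\sigma,\iota)$ \emph{realizes} $p$ if there is a hybrid conjugacy $(h_e)$ from $p$ to this family such that $h_e=\iota\circ u_e$ outside $K_e(p)$ and the side pieces.
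\end{definition}

\begin{prop}\label{straighten}
Each pair $(\sigma,\iota)$ realizes exactly one $p\in\mathcal C(\tau)$.
\end{prop}

\begin{proof}
We use the straightening construction of \cite{DH85}; see \cite{IK12} for families. Extend $\iota|_{A_e^0\cap Y_1}$ diffeomorphically over the side pieces to a map $\hat\iota$ on $A_e^0$. Attach $\{|z|\geq\rho_{e,1}\}$ to the closure of $(P_e^0)^\iota$ along $B_e^0$, using $\hat\iota\circ t_e$. Extend $\sigma$ from $(P_e^1)^\iota$ by $\overline z^{\,k_e}$. Spread the conformal structure of the coordinate $z$ by the dynamics, and keep the standard structure on the non-escaping sets.

Uniformization gives anti-polynomials with bounded critical orbits for which $z$ is a B\"ottcher coordinate. After affine normalization they form an element $p\in\mathcal C(\tau)$. The resulting hybrid conjugacy equals $\hat\iota\circ u_e$ on the outermost annuli. By uniqueness of lifts, it equals $\iota\circ u_e$ outside the side pieces of every deeper annulus.

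Suppose $p'$ is realized as well, by $(h'_e)$. The maps $(h_e')^{-1}\circ h_e$ and $M_e:=(\Phi_e')^{-1}\circ\Phi_e$ agree on every curve $\partial D_e^m$. Extend the first of them by $M_e$ outside $D_e^0$. The two maps act in the same way on the prime ends of $\Chat\setminus K_e(p)$. By parts (3) and (2) of Lemma \ref{qc}, $M_e$ extends to a M\"obius map. Since $M_e(z)=z+O(1/z)$, it is the identity, and $p=p'$.
\end{proof}

Critical ends outside $E$ may be recurrent and may accumulate on $E$. To realize a given $p$, we first make the corresponding critical points escape, and then pass to a limit.

\begin{prop}\label{realize}
Every $p\in\mathcal C(\tau)$ is realized by some pair $(\sigma,\iota)$.
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} Fix $j\geq2$. For $e\in E$ choose a quasiconformal map $\chi_e:\overline{D_e^j}\to\overline{P_e^j}$ equal to $u_e$ outside $D_e^{j+1}$. On the pieces of depth $j+1$ contained in $P_e^j$, let $\mu_0$ be the image of the standard structure under $\chi_e$. Let $\mu_0$ be standard everywhere else. Define
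\[ g:=\tau\ \text{ on } Y_{j+1}\setminus\interior Q,\qquad g:=\chi_{\tau e}\circ p_e\circ\chi_e^{-1}\ \text{ on } P_e^{j+1}. \]

On each other piece $P$ of depth $j+1$, extend $\tau|_{\partial P}$ to an orientation-reversing quasiregular branched covering $g:P\to\tau P$ with critical values in $\interior Y_{j+1}$. The preimages in $P$ of the pieces of depth $j+1$ are then finitely many discs with disjoint closures, each mapped homeomorphically. Precomposing with a quasiconformal map supported near these discs, we arrange that $g^*\mu_0=\mu_0$ on them.

Now $g^*\mu_0=\mu_0$ outside $Z:=g^{-1}(Y_{j+1})\setminus Y_{j+1}$. Orbits never leave $Y_{j+1}$, so each meets $Z$ at most once. Let $\phi_j$ be the straightening map of Lemma \ref{qc}(1). We may assume that $0,1,\infty\in\interior Q$ and that $\phi_j$ fixes these points. It is conformal on $\interior Y_{j+1}$, and $\sigma_j:=\phi_j\circ g\circ\phi_j^{-1}$ is a Schwarz reflection. The maps $\phi_j\circ\chi_e$ form a hybrid conjugacy from $p$ to $\sigma_j$ on the discs $D_e^j$.

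\emph{Step 2: uniform bounds.} Lift the restriction of $u_e$ to the outermost annulus successively under $p$ and $g$. This gives maps $v_e$ on $\overline{D_e^0}\setminus D_e^{j+1}$. On $A_e^1,\dots,A_e^j$ the map $g$ is a covering which agrees with $\tau$ outside the side pieces. Hence $v_e=u_e$ outside the side pieces. In particular, on $\overline{D_e^j}\setminus D_e^{j+1}$ the map $v_e$ differs from $\chi_e$ only in the side pieces. By Lemma \ref{alter}, $\phi_j\circ v_e$ extends to a hybrid conjugacy $h_{e,j}$ on $\overline{D_e^0}$.

The maps $\phi_j$ are normalized and univalent on domains which exhaust $X$. Along a subsequence they converge locally uniformly on $X$ to a univalent map $\iota$. The restrictions $\phi_j|_{Y_1}$ therefore extend over the pieces of depth $1$ with uniformly bounded dilatation. Use these extensions to change $h_{e,j}$ in the outermost side pieces. By Lemma \ref{alter}, we may then assume that the $h_{e,j}$ are uniformly quasiconformal. They still equal $\phi_j\circ u_e$ on $\overline{D_e^0}\setminus D_e^{j+1}$ outside the side pieces.

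\emph{Step 3: the limit.} The maps $\sigma_j$ converge to $\iota\circ\tau\circ\iota^{-1}$ on $\iota(X\setminus Q)$. For a piece $P$ of depth $1$, the map $\sigma_j$ has no poles in $\phi_j(P)$. By the maximum principle the $\sigma_j$ converge on $P^\iota$ as well, and the limit maps $P^\iota$ onto $(\tau P)^\iota$. We obtain a Schwarz reflection $\sigma$ of $\Chat\setminus\iota(Q)$ with $\sigma\circ\iota=\iota\circ\tau$.

All preimages of $\iota(Q)$ lie in $\iota(Y_1)$, so $\sigma$ has degree $d$. Counting preimages now shows that $\iota(X)$ is completely invariant. Hence $\iota(X)=T(\sigma)$.

Along a further subsequence, the $h_{e,j}$ converge to quasiconformal conjugacies $h_e$. These equal $\iota\circ u_e$ outside $K_e(p)$ and the side pieces. The derivatives $\dbar h_{e,j}$ converge weakly in $L^2_{\mathrm{loc}}$ and vanish a.e.\ on the fixed set $K_e(p)$. So $\dbar h_e=0$ a.e.\ there, and $(\sigma,\iota)$ realizes $p$.
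\end{proof}

\section{Full filled Julia sets: uniqueness}\label{unique}

We first state the rigidity theorem in the form we need. Let $\cV\subset\C$ be a finite union of smooth Jordan discs with disjoint closures. Let $\cU$ be a possibly infinite union of such discs, with $\overline\cU\subset\cV$. By a \emph{box mapping} we mean a holomorphic map $F:\cU\to\cV$ with finitely many critical points, which maps each component of $\cU$ properly onto a component of $\cV$. Its \emph{puzzle pieces} are the components of the sets $F^{-m}(\cV)$. It is \emph{non-renormalizable} if no iterate has a polynomial-like restriction with connected filled Julia set.

\begin{thm}[{\cite{KS09}, \cite[Theorem 6.1(1),(3)]{CDKS22}}]\label{box}
Let $F:\cU\to\cV$ and $\tilde F:\tilde\cU\to\tilde\cV$ be non-renormalizable box mappings.
\begin{enumerate}
\item The puzzle pieces around any non-escaping point shrink to that point.
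\item Suppose a quasiconformal map $H:\overline\cV\to\overline{\tilde\cV}$ agrees outside $\cU$ with a homeomorphism $\overline\cV\to\overline{\tilde\cV}$ conjugating $F$ to $\tilde F$. Then there is a quasiconformal conjugacy from $F$ to $\tilde F$ which agrees with $H$ outside $\cU$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis in (2) implies the boundary condition and the combinatorial equivalence required in \cite{CDKS22}. That paper also requires the maps to be \emph{dynamically natural}, which follows from $\overline\cU\subset\cV$. Indeed, no component of $\cV$ is a component of $\cU$, and the components of $\cU$ are surrounded in $\cV$ by annuli of definite modulus.

The remaining requirement is that the non-escaping points whose orbits avoid a puzzle neighborhood of the critical points form a null set. The puzzle pieces around such a point are mapped onto components of $\cV$ with bounded degree, so they shrink. Pull back a fixed disc of $\cV\setminus\overline\cU$ in each component. By the Koebe theorem for maps of bounded degree, the point is not a density point of the non-escaping set.
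\end{rem}

\begin{notation}
Suppose that $(\sigma,\iota)$ and $(\tilde\sigma,\tilde\iota)$ realize the same $p$. Identify $X$ with $T:=T(\sigma)$ by $\iota$, and put $K:=K(\sigma)$. Choose coordinates so that $0,1,\infty\in\interior Q$ and $\tilde\iota$ fixes these points.

We pass to the holomorphic map $g:=\sigma^2$ and the finite invariant set $E':=\tau^{-1}(E)$. The component of $K$ at $e\in E'$ is denoted by $K_e$. A critical end of $g$ outside $E'$ is called \emph{free}. By the definition of $E$, a free end is not periodic and is never mapped into $E'$.

We keep only the pieces of depths $m_0+2i$, and renumber them by $i$. Here $m_0\geq1$ is so large that no piece of new depth $0$ contains two ends which are free or belong to $E'$. From now on $Y_i$, $P_e^i$ and the side pieces refer to this puzzle and to ends $e\in E'$.
\end{notation}

\begin{definition}
Let $\cZ$ be the set of univalent maps $\psi:T\to\Chat$ which fix $0,1,\infty$ and have the following properties.
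\begin{enumerate}
\item[(a)] The map $\psi\circ g\circ\psi^{-1}$ extends to a holomorphic map $g_\psi:P^\psi\to(gP)^\psi$ for each piece $P$ of depth $1$.
\item[(b)] There is a hybrid conjugacy $(h_e)_{e\in E'}$ from $g$ to $g_\psi$, defined on the closed discs $\overline{P_e^0}$, such that $h_e=\psi$ outside $K_e$ and the side pieces.
\end{enumerate}
\end{definition}

By the argument principle, $g_\psi$ maps $P^\psi$ properly onto $(gP)^\psi$ for every piece $P$ of positive depth, with the same degree as $g|_P$.

\begin{lem}\label{compact}
The set $\cZ$ contains the identity and $\tilde\iota$. It is compact under locally uniform convergence.
\end{lem}

\begin{proof}
The identity clearly belongs to $\cZ$, and $\tilde\iota$ satisfies (a) with $g_{\tilde\iota}=\tilde\sigma^2$. The two realizations of $p$ give a hybrid conjugacy from $\sigma$ to $\tilde\sigma$ at the ends in $E$. It lifts univalently to the ends in $E'\setminus E$. Away from the sets $K_e$, it equals $\tilde\iota$ outside the side pieces of the old puzzle. Change it inside those old side pieces which lie in the new outermost annuli, so that it equals $\tilde\iota$ on their intersection with $Y_1$. Lemma \ref{alter}, applied to $g$, then gives (b).

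Any sequence in $\cZ$ has a subsequence converging to a univalent map. Property (a) passes to the limit by the maximum principle. For (b), we argue as in Steps 2 and 3 of the proof of Proposition \ref{realize}. We change the hybrid conjugacies in the outermost side pieces to make them uniformly quasiconformal, and use weak convergence of $\dbar$ on the fixed sets $K_e$.
\end{proof}

\begin{prop}\label{extend}
Each $\psi\in\cZ$ extends to a quasiconformal map $\Psi:\Chat\to\Chat$ which conjugates $g$ to $g_\psi$ and equals $h_e$ on $K_e$ for all $e\in E'$.
\end{prop}

\begin{proof}
Let $W$ be the union of the pieces of depth $1$ around the free ends, and let $L:=\bigcup_{m\geq0}g^{-m}(W)$. We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] A piece of positive depth which is not contained in $W$, and on which $g$ is not univalent, is some $P_e^i$ with $e\in E'$. So are all its forward images.
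\end{itemize}
In particular each component of $L$ is a piece, mapped univalently onto a component of $W$ by the first entry map. The first return map $F:\cU\to W$ is therefore a box mapping. Here $\overline\cU\subset W$ because the components of $\cU$ have depth at least $2$. The map $F$ is non-renormalizable because no free end is periodic. All of this applies also to $g_\psi$ and its return map $F_\psi$.

\emph{Step 1: a topological conjugacy.} Let $x\in K$ be a point whose orbit avoids $\bigcup K_e$. We claim that the pieces around $x$ shrink to $x$. If the orbit visits $W$ infinitely often, this follows from Theorem \ref{box}(1). Otherwise we may assume that it never visits $W$. An orbit which stays in $\bigcup P_e^1$ lies in $\bigcup K_e$. So $g^m(x)\notin\bigcup P_e^1$ for infinitely many $m$. For these $m$, by $(*)$, the map $g^m$ is univalent on the piece of depth $m+1$ around $x$. The annuli between the pieces of depths $m+1$ and $m+2$ then have moduli bounded below, and the claim follows. The same argument applies to $g_\psi$.

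Extend $\psi$ to these point components by matching nested pieces, and to $K_e$ by $h_e$. Every other component of $K$ is eventually mapped onto some $K_e$. The first such iterate is univalent on a piece around the component, and we use the corresponding pullback of $h_e$. This defines a bijective conjugacy $\Psi$ with $\Psi(P)=P^\psi$ for all pieces $P$.

The map $\Psi$ is continuous at the point components. Near $K_e$ it equals $h_e$ outside the side pieces, and both maps send each side piece onto the same disc. These discs are disjoint univalent pullbacks of finitely many discs with fixed collars. By the Koebe theorem and finiteness of area, their diameters tend to $0$. So $\Psi$ is continuous at $K_e$, and hence at its preimages. Thus $\Psi$ is a homeomorphism.

\emph{Step 2: spreading.} This step is a version of the spreading principle of \cite{KSS07}. Let $G:\overline W\to\Psi(\overline W)$ be any quasiconformal map equal to $\psi$ on $\partial W$. Let $\Psi_G$ equal $\Psi$ outside $L$, and the pullback of $G$ under the first entry maps on $L$. We claim that $\Psi_G$ is quasiconformal.

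Fix a quasiconformal extension of $\psi|_{\partial P}$ over each piece $P$ of depth $1$. Let $\Psi_j$ equal $\Psi_G$ on $Y_j$ and on the components of $L$ of depth at most $j$. Iterate each remaining piece of depth $j$ until it first becomes some $P_e^i$ or a piece of depth $1$. This iterate is univalent by $(*)$. On the piece, let $\Psi_j$ be the pullback of $h_e$ in the first case, and of the fixed extension otherwise.

The maps $\Psi_j$ are uniformly quasiconformal homeomorphisms. At each point of $T\cup L$, and at each iterated preimage of a point of $K_e$, they eventually equal $\Psi_G$. At the remaining points they converge to $\Psi_G$ because the pieces shrink. This proves the claim.

\emph{Step 3: the return map.} By Step 1, each component $W_c$ of $W$ contains exactly one critical point $c$ of $g$, and likewise for $g_\psi$. Choose $G$ so that $\Psi_G(g(c))=\Psi(g(c))$. This is automatic if $g(c)\notin L$, and otherwise it prescribes $G$ at one interior point. Lift $\Psi_G|_{g(W_c)}$ under $g$ and $g_\psi$ to a quasiconformal map $H:\overline{W_c}\to\Psi(\overline{W_c})$ equal to $\psi$ on $\partial W_c$.

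Outside $\cU$, both $H$ and $\Psi$ are lifts of $\Psi$. They therefore agree on $(\overline{W_c}\cap T)\setminus\cU$, which is connected and contains no critical point. This set contains the boundaries of all pieces of positive depth around a point $x\in(W_c\cap K)\setminus\cU$. So $H(x)$ and $\Psi(x)$ lie in the same pieces and have the same image under $g_\psi$. Either $x=c$, or $g_\psi$ is injective on one of these pieces. In both cases $H(x)=\Psi(x)$.

Doing this for each $c$, we get a quasiconformal map $H$ on $\overline W$ equal to $\Psi$ outside $\cU$. Theorem \ref{box}(2) gives a quasiconformal conjugacy $G$ from $F$ to $F_\psi$ with $G=\Psi$ outside $\cU$. (If $\cU=\emptyset$, take $G=H$.) If $G=\Psi$ outside $F^{-m}(W)$, then the lifting argument just given, applied to each component of $\cU$, shows that $G=\Psi$ outside $F^{-m-1}(W)$. The non-escaping set of $F$ has empty interior by Theorem \ref{box}(1). Hence $G=\Psi$ on $W$, and $\Psi=\Psi_G$ is quasiconformal by Step 2.
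\end{proof}

To pass from quasiconformal to conformal rigidity we use a variant of Sullivan's open-and-closed argument.

\begin{proof}[Proof of Theorem \ref{D}]
By Propositions \ref{straighten} and \ref{realize}, sending a pair to the family it realizes is a well-defined surjection onto $\mathcal C(\tau)$. For injectivity it suffices, by Lemma \ref{compact}, to show that $\cZ$ is a single point.

Fix $x\in T\setminus\{\infty\}$. By compactness, some $\psi_0\in\cZ$ maximizes $|\psi(x)|$. Let $\psi\in\cZ$ be arbitrary, and let $\Psi_0$, $\Psi$ be the extensions from Proposition \ref{extend}. The Beltrami coefficient $\nu$ of $\Psi\circ\Psi_0^{-1}$ is invariant under the holomorphic map $g_{\psi_0}$. It vanishes a.e.\ on $\Psi_0(T)$ and on each $\Psi_0(K_e)$.

For $t\in\C$ with $|t|\,\|\nu\|_\infty<1$, let $w_t$ be the quasiconformal map with coefficient $t\nu$ fixing $0,1,\infty$. Then $w_t\circ\psi_0\in\cZ$, with hybrid conjugacy $w_t\circ\Psi_0$. The holomorphic function $t\mapsto w_t(\psi_0(x))$ attains its maximum modulus at $t=0$, so it is constant. Taking $t=1$ gives $\psi(x)=\psi_0(x)$. Thus all elements of $\cZ$ agree at $x$, and $x$ was arbitrary.
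\end{proof}

\section{Wandering critical components}\label{wander}

We slide a critical value along a wandering Jordan curve. This changes the dynamics on the filled Julia set, while the escaping factor can be kept fixed.

\begin{construction}
We start from McMullen's map $m(z)=z^3+\lambda/z^3$ with $\lambda>0$ small \cite{McM88}. Put
\[ A:=\{\lambda^{2/5}<|z|<2\},\qquad q:=m\circ m,\qquad M(z):=\overline{q(z)}. \]
The map $M$ sends $\Chat\setminus A$ into $\{|z|\geq4\}$, which is attracted to $\infty$. It has no critical values in $\overline A$. The set $M^{-1}(A)$ consists of four essential annuli $A_0,\dots,A_3$ with disjoint closures in $A$, each covering $A$ with degree $9$. On them $M$ uniformly expands the hyperbolic metric of $A$.

Let $\Lambda$ be the set of points whose orbits stay in $A_1\cup A_2$. The points of $\Lambda$ with a given itinerary $\omega\in\{1,2\}^{\mathbb N}$ form a Jordan curve $C_\omega$. Fix an itinerary $\omega$ which is not eventually periodic, a point $x_0\in C_\omega$, and a point $a_0\in A_0$ with $M(a_0)=x_0$. For $(a,b)$ near $(a_0,0)$ define
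\[ R_{a,b}(z):=\overline{q(z)+\frac{b^2}{z-a}}, \]
and mark the fixed point $\infty$.

For $b\neq0$ this map has degree $37$. We still have $R_{a,b}^{-1}(\overline A)\subset A$, and $T(R_{a,b})$ consists of the points whose orbits leave $A$. All critical values lie outside $\overline A$, except for those of two new critical points near $a$. These two critical values $v_\pm$ satisfy
\[ \overline{v_\pm}=q(a)\pm2b\sqrt{q'(a)}+O(b^2). \]
So $(a,b)\mapsto(v_+,v_-)$ is a local diffeomorphism at $(a_0,0)$.

By expansion, $\Lambda$ persists: there are embeddings $h_{a,b}$ of $\Lambda$, with $h_{a,0}$ the identity, which conjugate $M$ to $R_{a,b}$. The uniform distance between two of them is at most a constant times the distance between the corresponding maps near $\Lambda$. Hence, for $|b|\leq\beta$, they depend on $(a,b)$ with Lipschitz constant $O(\beta)$. By the contraction principle, for each $x\in C_\omega$ near $x_0$ the equations
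\[ v_+=h_{a,b}(x_0),\qquad v_-=h_{a,b}(x) \]
have a unique solution $(a,b)$ near $(a_0,0)$, which depends continuously on $x$. If $x\neq x_0$, then $b\neq0$. We denote the resulting map by $R_x$, and let $x$ range over a short open arc $I\subset C_\omega$ ending at $x_0$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{E}]
Put $D_x:=\overline A\setminus R_x^{-1}(A)$. There are no critical values on $\partial A$. So, as $x$ moves in $I$, the surfaces $D_x$ move by an isotopy of diffeomorphisms which fixes $\partial A$ and keeps constant the $R_x$-image of every other boundary point.

The orbits of $v_\pm$ stay in $K(R_x)$, and those of the other critical values stay outside $\overline A$. Hence $R_x^n:R_x^{-n}(D_x)\to D_x$ is an unbranched covering for all $n$ and $x$, and the isotopy lifts. The lifts agree on common boundary curves and have the same dilatation. Together with the identity outside $A$, they give quasiconformal maps $T(R_x)\to T(R_{x'})$ for all $x,x'\in I$. These are conjugacies outside a compact set.

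By Theorem \ref{B}, some escaping system $\tau$ can be glued to one of the maps $R_x$. It can therefore be glued to all of them. Let $\sigma_x\in\mathcal S_{38}$ be the resulting matings.

The set $K(R_x)$ contains exactly two critical points, and both critical values lie on $h_{a,b}(C_\omega)$. Curves with different itineraries lie in different components of $R_x^{-n}(A)$ for some $n$, and hence in different components of $K(R_x)$. Since $\omega$ is not eventually periodic, neither critical point lies in an eventually periodic component. By hybrid conjugacy, the same holds for $\sigma_x$.

Let $N(x)$ be the least $n$ with $M^n(x)=M^n(x_0)$, if there is one. The orbits of the two critical values in $K(\sigma_x)$ first coincide at time $N(x)$. So $N(x)$ is a conjugacy invariant of $\sigma_x$.

The points where $N$ is finite are dense in $C_\omega$. Indeed, given $y\in C_\omega$, join $M^n(y)$ to $M^n(x_0)$ by a path of bounded hyperbolic length in $A$. Its lift starting at $y$ has exponentially small length, and ends at a point $x\in C_\omega$ with $N(x)\leq n$. Each finite value of $N$ is taken only finitely often. Therefore $N$ takes infinitely many values on $I$, and the maps $\sigma_x$ fall into infinitely many M\"obius conjugacy classes.
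\end{proof}

\end{document}
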